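\documentclass[number,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\E}{E}
\newcommand{\secx}{\mathsf X}
\newcommand{\secu}{\mathsf U}
\newcommand{\M}{\mathcal M}
\newcommand{\ind}{\mathbf 1}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{algorithm}{Algorithm}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{frontmatter}

\title{Exactly optimal Bernoulli factories for power series, and asymptotically optimal ones for smooth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mendo's Bernoulli factory simulates $f(p)=1-\sum_k c_k(1-p)^k$, where $(c_k)$ is a probability distribution, with $f(p)/p$ inputs on average. Under a condition on $f'$, it is known to be optimal up to a constant factor, as $p\to0$, among factories with exponential tails. It is shown here to be exactly optimal, at every $p$, among all factories and with no condition on $f'$. The power series assumption is then removed. For every $f$ that vanishes at $0$ and satisfies a scale-invariant smoothness condition, the optimal order of the average number of inputs as $p\to0$ is determined. The optimal constant is also found if $f$ is regularly varying with index in $(0,1)$, or if $f(p)/p$ has a finite limit. Lastly, a non-randomized factory for Mendo's functions is given that uses $1/p+3$ inputs on average. This is within $3$ of the minimum whenever $f(p)/p$ is unbounded.
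\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $\secx=(X_i)_{i\ge1}$ consist of independent Bernoulli variables with a common unknown parameter $p$, and write $q=1-p$. Let $\secu$ be an auxiliary sequence of independent uniform variables, independent of $\secx$. Given $S\subseteq(0,1)$ and $f:S\to[0,1]$, a \emph{Bernoulli factory} for $f$ consists of a stopping time $N$ for the filtration $\sigma(\secu,X_1,\ldots,X_n)$, $n\ge0$, and an output $Y\in\{0,1\}$ that is a measurable function of $\secu,X_1,\ldots,X_N$. These rules do not depend on $p$, and for each $p\in S$ they must give $N<\infty$ almost surely and $\Pr[Y=1]=f(p)$. The factory is \emph{non-randomized} if it ignores $\secu$, and \emph{fast} if $\Pr[N>n]$ decays exponentially for each $p\in S$. Its \emph{cost} is $\E[N]$. Unless otherwise stated, $S=(0,1)$.

The subject goes back to von Neumann \cite{VonNeumann}. Keane and O'Brien \cite{Keane} determined which functions have a factory, and Nacu and Peres \cite{Nacu} related fastness to analyticity. For $f:[0,1]\to(0,1)$, polynomial decay of $\Pr[N>n]$ has been characterized by Holtz, Nazarov and Peres \cite{Holtz} in terms of H\"older classes and, uniformly in $p$, by Taylor \cite{Taylor} in terms of polynomial approximation; see also Koskela, Karvonen, \L{}atuszy\'nski and Span\`o \cite{Koskela}. The constructions in these three works need $f$ to be bounded away from $0$ and $1$. Upper and lower bounds on the cost of linear functions are due to Huber \cite{Huber16,Huber17}.

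The closest earlier work is that of Mendo \cite{Mendo}. Building on W\"astlund's method for $\sqrt p$ \cite{Wastlund}, he gave a fast factory with cost $f(p)/p$ for
\begin{equation}
\label{eq:mendo}
f(p)=1-\sum_{k=1}^\infty c_kq^k,\qquad c_k\ge0,\qquad \sum_{k=1}^\infty c_k=1.
\end{equation}
His main result \cite[theorem 4 and corollary 1]{Mendo} is that if $f'(p)=\Omega(f(p)/p)$ as $p\to0$, then every fast factory has cost $\Omega(f(p)/p)$. It rests on the sequential Cram\'er--Rao inequality, which for $f(p)=p^a$ leaves a factor $a^{-2}$ between the upper and lower bounds. He also gave a non-randomized version, with cost asymptotic to $2f(p)/p^2$. He asked whether the condition on $f'$, the restriction to fast factories and the condition $c_k\ge0$ can be relaxed.

This paper answers the three questions. Section \ref{sec:exact} shows that $f(p)/p$ is the exact minimum cost of \eqref{eq:mendo}, at every $p$ and among all factories. That argument is short; most of the work goes into removing the power series assumption. Section \ref{sec:regular} constructs a factory for a class of smooth functions that may be singular at both ends of $(0,1)$ and need not be monotone or analytic. Section \ref{sec:asympt} uses it to obtain the optimal order of the cost in that class and, under further conditions, the optimal constant. Section \ref{sec:nonrand} treats non-randomized factories. Section \ref{sec:ext} gives two extensions, one of which is the exact optimal cost of linear functions as $p\to0$. Section \ref{sec:concl} lists open problems, and the proofs are collected in Section \ref{sec:proofs}.

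Unless otherwise indicated, the symbols $\sim$, $O$ and $o$ refer to $p\to0$, and $f(0+)$ is the limit of $f$ at $0$. The letter $C$ denotes positive constants that do not depend on $p$ and may change from one occurrence to the next. $T$ is the position of the first $1$ in $\secx$, and $q^\infty=0$.

\section{Power series. Exact optimality}
\label{sec:exact}

Let $\M$ be the class of functions $g(p)=1-\sum_{k\ge0}c_kq^k$ with $c_k\ge0$ and $\sum_{k\ge0}c_k\le1$. If $L$ takes values in $\{0,1,\ldots,\infty\}$ with $\Pr[L=k]=c_k$, then
\begin{equation}
\label{eq:M}
g(p)=1-\E[q^L]=p\sum_{n=0}^\infty t_nq^n,\qquad t_n=\Pr[L>n].
\end{equation}
The numbers $t_n$ will be called the \emph{coefficients} of $g$. They can form any non-increasing sequence in $[0,1]$, and their limit is $g(0+)$. The functions \eqref{eq:mendo} are those with $t_0=1$ and $t_n\to0$. The following is Mendo's algorithm, with the values $L=0$ and $L=\infty$ allowed.

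\begin{algorithm}
\label{alg:series}
Let $g\in\M$.
\begin{enumerate}
\item Draw $L$ using $\secu$. If $L=\infty$, output $1$ and finish.
\item Read inputs until a $1$ appears or $L$ inputs have been read. Output $1$ if a $1$ has appeared, and $0$ otherwise.
\end{enumerate}
\end{algorithm}

By \eqref{eq:M} the output has parameter $g(p)$, and the cost is $\sum_n\Pr[n<L<\infty]\,q^n=(g(p)-g(0+))/p$.

\begin{theorem}
\label{th:lower}
Let $f:S\to[0,1]$, and suppose that $f(p_j)\to\lambda$ for some sequence $p_j\to0$ in $S$. Then every factory for $f$ satisfies
\begin{equation}
\E[N]\ge\frac{|f(p)-\lambda|}{p}\qquad\text{for all }p\in S.
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor:exact}
Let $f\in\M$, and let $S$ have $0$ as a limit point. Among all factories for $f$ on $S$, Algorithm \ref{alg:series} has the smallest cost at every $p\in S$. In particular, the minimum cost of \eqref{eq:mendo} is exactly $f(p)/p$.
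\end{corollary}

The idea is to count ones rather than information. If $\lambda=0$, a factory cannot output $1$ before it has read a $1$; and by Wald's identity \cite{Wald} it reads $p\E[N]$ ones on average. The same idea identifies the case of equality and extends to other measures of cost.

\begin{theorem}
\label{th:unique}
Let $f:(0,1)\to[0,1]$ with $f(0+)=0$.
\begin{enumerate}
\item[(i)] If a factory for $f$ has cost $f(p_0)/p_0$ at a single point $p_0$, then $f\in\M$, and for every $p$ the law of $(\secx,N,Y)$ is the same as in Algorithm \ref{alg:series}.
\item[(ii)] If $f\in\M$, then at every $p$ Algorithm \ref{alg:series} maximizes $\E[z^N]$ for all $z\in(0,1)$, and minimizes $\E[N^r]$ for all $r\in(0,1]$, among all factories for $f$.
\end{enumerate}
\end{theorem}

The range of $r$ cannot be enlarged. For $f(p)=1-(q+q^3)/2$, Algorithm \ref{alg:series} has $\E[N^r]\to(1+3^r)/2$ as $p\to0$. The identity $f(p)=2pq+p^2(1+p)/2$ gives a factory that reads two inputs, and possibly a third if both are $1$. It has $\E[N^r]\to2^r$, which is smaller for $r>1$.

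\section{Regular functions. Average number of inputs}
\label{sec:regular}

By Theorem \ref{th:unique}, a function outside $\M$ that vanishes at $0$ costs strictly more than $f(p)/p$ at every $p$. It is then natural to ask how closely this bound can be approached.

Smoothness will be measured in the variable $x=\log(p/q)$. A function of $p$ is regarded as a function of $x$ without change of notation, and $D=\mathrm d/\mathrm dx=pq\,\mathrm d/\mathrm dp$. For $\gamma\in(0,1]$, let $\|h\|_x$ be the $C^{2,\gamma}$ norm of $h$ on $[x-1,x+1]$; that is, the sum of the suprema of $|h|$, $|Dh|$, $|D^2h|$ and the $\gamma$-H\"older constant of $D^2h$ on that interval. A function $h$ is \emph{tame} on a set if it is positive there and, for some $\gamma$ and $C$,
\begin{equation}
\|h\|_x\le C\,h(x)
\end{equation}
at all points of the set. If no set is mentioned, the whole domain is meant. A function $f:(0,1)\to(0,1)$ is \emph{regular} if $f$ and $1-f$ are both tame.

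\begin{proposition}
\label{prop:regular}
A three times continuously differentiable $f:(0,1)\to(0,1)$ is regular if
\begin{equation}
\label{eq:suff}
(pq)^i\,|f^{(i)}(p)|\le Cf(p)(1-f(p)),\qquad i=1,2,3.
\end{equation}
Every member of $\M$ other than the constants $0$ and $1$ is regular.
\end{proposition}

For example, \eqref{eq:suff} holds for the following functions, where $a\in(0,1)$. None of them belongs to $\M$.
\begin{equation}
\label{eq:examples}
\frac{p^a}{p^a+q^a},\qquad \frac2\pi\arcsin\sqrt p,\qquad \sqrt{pq},\qquad -p\log p-q\log q,\qquad \frac1{1-\log p}.
\end{equation}
It also holds for oscillating functions such as $p^b(2+\sin\log p)/4$ with $b\ge0$.

\begin{theorem}
\label{th:regular}
Every regular function has a non-randomized factory with $\E[N]\le C/(pq)$ for all $p\in(0,1)$.
\end{theorem}

Thus a regular function can be simulated by reading, on average, a bounded number of copies of the less likely symbol. The factory first estimates $x$ by inverse sampling. It then removes the resulting bias by a correction supported near the estimate. The correction is simulated from derived Bernoulli variables whose parameter, in that region, stays away from $0$ and $1$.

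When $f(p)$ is small, this factory should be called only rarely. That is achieved as follows.

\begin{algorithm}
\label{alg:product}
Let $g\in\M$ be such that $f/g$ is regular, and let a factory for $f/g$ be given.
\begin{enumerate}
\item Run Algorithm \ref{alg:series} for $g$. If the result is $0$, output $0$ and finish.
\item Run the factory for $f/g$ on new inputs, and output its result.
\end{enumerate}
\end{algorithm}

This simulates $f$. If the factory for $f/g$ uses $N'$ inputs, the cost is
\begin{equation}
\label{eq:product}
\E[N]=\frac{g(p)-g(0+)}p+g(p)\E[N'].
\end{equation}

\section{Asymptotic optimality}
\label{sec:asympt}

For a bounded function $h:(0,1)\to[0,\infty)$, define
\begin{equation}
h^*(p)=\sup_{0<s<1}h(s)\min\{1,p/s\}.
\end{equation}
This is the smallest majorant of $h$ that is non-decreasing and whose ratio to $p$ is non-increasing. Splitting the supremum at a small fixed $s$ shows that $h^*(0+)=0$ whenever $h(0+)=0$.

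\begin{theorem}
\label{th:order}
Let $f$ be regular with $f(0+)=0$. Every factory for $f$ has $\E[N]\ge f^*(p)/p$ for all $p$, and there is a factory with $\E[N]\le Cf^*(p)/(pq)$ for all $p$.
\end{theorem}

The optimal order as $p\to0$ is therefore $f^*(p)/p$. In particular, the order $f(p)/p$ is attainable if and only if $f^*=O(f)$. The next two theorems give exact constants. Recall that $f$ is \emph{regularly varying} at $0$ with index $a$ if $f(yp)/f(p)\to y^a$ for every $y>0$.

\begin{theorem}
\label{th:sharp}
Let $f$ be regular, with $f(0+)=0$ and $f(p)/p\to\infty$. A factory with
\begin{equation}
\label{eq:sharp}
\E[N]\sim f(p)/p
\end{equation}
exists if and only if $f\sim g$ for some $g\in\M$. This condition holds if $f$ is regularly varying at $0$ with index in $(0,1)$. It also holds for the indices $0$ and $1$ if $f$ is concave near $0$.
\end{theorem}

By Theorem \ref{th:lower}, the constant in \eqref{eq:sharp} is the best possible. The theorem applies to all the functions in \eqref{eq:examples}. For them, the failure of the condition $c_k\ge0$ has no effect on the cost to first order.

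If $f(p)/p$ stays bounded, the optimal constant depends on the global shape of $f$. For $\nu\ge0$ let
\begin{equation}
\label{eq:gnu}
g_\nu(p)=1-q^{\lfloor\nu\rfloor}\bigl(1-(\nu-\lfloor\nu\rfloor)p\bigr)=p\int_0^\nu q^{\lfloor t\rfloor}\,\mathrm dt.
\end{equation}
This is the member of $\M$ for which $L\in\{\lfloor\nu\rfloor,\lceil\nu\rceil\}$ and $\E[L]=\nu$.

\begin{theorem}
\label{th:bounded}
Let $f$ be regular, and suppose that $f(p)/p$ has a finite limit as $p\to0$. Then
\[
\mu(f)=\min\{\nu:\ f\le g_\nu\text{ on }(0,1)\}
\]
exists and is finite. Every factory for $f$ has $\liminf_{p\to0}\E[N]\ge\mu(f)$, and for every $\nu>\mu(f)$ there is a factory with $\lim_{p\to0}\E[N]=\nu$.
\end{theorem}

\section{Non-randomized algorithm}
\label{sec:nonrand}

The non-randomized factory in \cite[theorem 5]{Mendo} extracts fair bits from $\secx$ at every iteration, and its cost is
\begin{equation}
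\label{eq:oldcost}
\frac{f(p)}p\left(1+\frac2{pq}\right).
\end{equation}
Nearly all of this extraction can be avoided. The coefficients $t_n$ are rounded to $0$ or $1$, with the error carried forward as in first-order sigma-delta quantization (see G\"unt\"urk \cite{Gunturk} for the use of such quantization with power series). The accumulated error is at most $p$, so it can be restored exactly on the event $X_1=1$.

Let $f\in\M$ with $t_0=1$. Define $s_0=0$, $s_n=t_1+\cdots+t_n$ and
\begin{equation}
b_n=\lceil s_n\rceil-\lceil s_{n-1}\rceil\in\{0,1\}\quad(n\ge1),\qquad r_n=1+s_n-\lceil s_n\rceil\in(0,1]\quad(n\ge0).
\end{equation}

\begin{algorithm}
\label{alg:nonrand}
Let $f$, $b_n$ and $r_n$ be as above.
\begin{enumerate}
\item Read inputs until a $1$ appears, and let $n$ be the number of zeros read. If $n\ge1$, output $b_n$ and finish.
\item Read further inputs until a $1$ appears, and let $n$ now be the number of zeros read in this step. If $n=0$, output $1$ and finish.
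\item Read pairs of inputs until the pair $(1,0)$ appears. Let $j$ be the number of pairs with unequal entries, including the last one. Output the $j$-th binary digit of $r_n$, with $1$ written as $0.111\cdots$.
\end{enumerate}
\end{algorithm}

Step 3 is the standard combination of von Neumann's procedure with a binary expansion, as used in \cite{Nacu,Mendo}.

\begin{theorem}
\label{th:nonrand}
For $f\in\M$ with $t_0=1$, and in particular for \eqref{eq:mendo}, Algorithm \ref{alg:nonrand} is a fast non-randomized factory for $f$, and $\E[N]=1/p+3$ for all $p\in(0,1)$.
\end{theorem}

Since $f(p)\ge p$, this is smaller than \eqref{eq:oldcost} at every $p$. For $\sqrt p$, the order drops from $p^{-3/2}$ to $p^{-1}$.

\begin{theorem}
\label{th:nonrandopt}
Suppose that $f(0+)=0$ and that $f(p)/p$ is unbounded.
\begin{enumerate}
\item[(i)] Every non-randomized factory for $f$ has $\E[N]\ge1/p$ for all $p$.
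\item[(ii)] If $f$ is regular, it has a non-randomized factory with $\E[N]\le1/p+Cf^*(p)/(pq)$, and thus with $\E[N]\sim1/p$.
\item[(iii)] There is a function of the form \eqref{eq:mendo} for which every non-randomized factory has $\limsup_{p\to0}(\E[N]-1/p)\ge1/4$.
\end{enumerate}
\end{theorem}

So for these functions Algorithm \ref{alg:nonrand} is within $3$ inputs of the optimum at every $p$, and in general the constant $3$ in Theorem \ref{th:nonrand} cannot be replaced by $o(1)$.

\section{Extensions}
\label{sec:ext}

Complementing the inputs or the output transfers the results to $p\to1$, or to functions with limit $1$. Both ends can also be handled by a single factory.

\begin{corollary}
\label{cor:both}
Let $f$ be regular, with limits in $\{0,1\}$ at both ends of $(0,1)$. There are a factory for $f$ and a constant $C$ such that, at every $p\in(0,1)$, its cost is at most $C$ times that of any other factory for $f$.
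\end{corollary}

Theorem \ref{th:bounded} can be applied to functions defined on a smaller interval by extending them. The most studied case is the linear one.

\begin{corollary}
\label{cor:linear}
Let $c>1$, $\epsilon\in(0,1)$ and $p_1=(1-\epsilon)/c$. The infimum of $\limsup_{p\to0}\E[N]$ over all factories for $f(p)=cp$ on $(0,p_1]$ is the unique $\mu$ such that $g_\mu(p_1)=1-\epsilon$. It satisfies $\mu>c$ and $\lfloor\mu\rfloor=\lfloor\log\epsilon/\log(1-p_1)\rfloor$.
\end{corollary}

For example, $\mu=22/9$ for $2p$ on $(0,1/4]$. For fixed $c$ and $\epsilon\to0$, $\mu$ grows like $\log(1/\epsilon)$, whereas the optimal worst-case cost over $p$ grows like $1/\epsilon$ \cite{Huber16}. The corollary also shows that the lower bound $c(1-p)/(1-cp)$, proposed in \cite{Huber17} and proved for fast factories in \cite{Mendo}, is never attained as $p\to0$.

\section{Conclusions and future work}
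\label{sec:concl}

The minimum cost has been found exactly for the class $\M$. For regular functions vanishing at $0$ it has been found up to a constant factor as $p\to0$, and to first order in the cases covered by Theorems \ref{th:sharp} and \ref{th:bounded}.

Several questions remain. The factories built for general regular functions are not claimed to be fast, and they cannot be unless $f$ is analytic \cite{Nacu}. It would be useful to know when \eqref{eq:sharp} is compatible with fastness. Only inputs have been counted, and no attempt has been made to reduce the constant or the arithmetic work in Theorem \ref{th:regular}. It is also left open when the value $\mu(f)$ in Theorem \ref{th:bounded} is attained, and what the best additive constant is in Theorem \ref{th:nonrand}.

\section{Proofs}
\label{sec:proofs}

Subroutines always read new inputs. By the strong Markov property, each call is then independent of everything that precedes it. Thus the average cost of repeated calls to a subroutine is the average number of calls times the cost of one.

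\subsection{Proof of Theorem \ref{th:lower} and Corollary \ref{cor:exact}}
\label{sec:prooflower}

Let $H=X_1+\cdots+X_N$. The event $\{N\ge i\}$ is independent of $X_i$, so
\begin{equation}
\label{eq:wald}
\E[H]=\sum_{i=1}^\infty p\Pr[N\ge i]=p\E[N],
\end{equation}
where both sides may be infinite.

Consider the run of the factory that has the same $\secu$ but all inputs equal to $0$. Let $L\in\{0,1,\ldots,\infty\}$ be its stopping time, and let $\mathcal Z_y$ be the event that $L<\infty$ and its output is $y$. These depend on $\secu$ only. The actual run agrees with this one until it reads a $1$. Hence, if $L<T$, then $N=L$, $H=0$ and the two outputs agree. If $L\ge T$, then $N\ge T$ and $H\ge1$.

It follows that $f(p_j)\ge\E[(1-p_j)^L\ind_{\mathcal Z_1}]$, and letting $j\to\infty$ gives $\Pr[\mathcal Z_1]\le\lambda$. In the same way $\Pr[\mathcal Z_0]\le1-\lambda$. Moreover,
\[
Y\le H+\ind_{\mathcal Z_1},\qquad 1-Y\le H+\ind_{\mathcal Z_0}.
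\]
Taking expectations and using \eqref{eq:wald} gives $|f(p)-\lambda|\le p\E[N]$. For $f\in\M$ and $\lambda=f(0+)$, this bound is the cost of Algorithm \ref{alg:series}. \qed

\medskip
One consequence will be used repeatedly. The function $\bar g(p)=1-\E[q^L]$ belongs to $\M$ and equals $\Pr[H\ge1]$. If $\lambda=0$, then $Y\le\ind_{\{H\ge1\}}\le H$ almost surely, so that
\begin{equation}
\label{eq:sandwich}
f(p)\le\bar g(p)\le p\E[N]\qquad\text{for all }p\in S.
\end{equation}

\subsection{Proof of Theorem \ref{th:unique}}

(i) At $p_0$ one has $Y\le H$ and $\E[Y]=\E[H]$, so $H=Y\le1$ almost surely. On $\{N>T\}$ the input $X_{T+1}$ is read, and therefore $\Pr[H\ge2]\ge p_0\Pr[N>T]$. Thus $N\le T$, and almost surely
\begin{equation}
\label{eq:form}
N=\min\{L,T\},\qquad Y=\ind_{\{T\le L\}}.
\end{equation}
For each $n$, the event that $\min\{L,T\}=n$ and \eqref{eq:form} fails is determined by $(\secu,X_1,\ldots,X_n)$. The laws of this vector for different $p$ have the same null sets, so \eqref{eq:form} holds almost surely for every $p$. Hence $f=\bar g\in\M$. The law of $L$ is determined by the power series of $f$, and $L$ is finite almost surely because $f(0+)=0$. So \eqref{eq:form} is Algorithm \ref{alg:series}.

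(ii) Any factory has $N\ge\min\{L,T\}$. By \eqref{eq:M} and \eqref{eq:sandwich},
\[
\frac{1-\E[z^N]}{1-z}=\sum_{n=0}^\infty z^n\Pr[N>n]\ge\sum_{n=0}^\infty(zq)^n\Pr[L>n]=\frac{\bar g(1-zq)}{1-zq}\ge\frac{f(1-zq)}{1-zq},
\]
with equality throughout for Algorithm \ref{alg:series}. The claim for $0<r<1$ follows from
\[
N^r=\frac r{\Gamma(1-r)}\int_0^\infty(1-e^{-sN})s^{-1-r}\,\mathrm ds,
\]
and the case $r=1$ is Corollary \ref{cor:exact}. \qed

\subsection{Proof of Proposition \ref{prop:regular}}

If $h>0$ and $|Dh|\le Kh$ everywhere, then
\begin{equation}
\label{eq:harnack}
e^{-K|y-x|}\le h(y)/h(x)\le e^{K|y-x|}.
\end{equation}
Consequently the bounds $|D^ih|\le Ch$, $i=1,2,3$, imply that $h$ is tame with $\gamma=1$. Each $D^ih$ is a linear combination, with bounded coefficients, of the functions $(pq)^jh^{(j)}$, $1\le j\le i$. Applying this to $f$ and $1-f$ proves the first assertion.

Let $g\in\M$ be different from $0$ and $1$. For $i\ge1$,
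\[
\frac{p^i|g^{(i)}(p)|}{i!}=\sum_{k\ge i}c_k\binom kip^iq^{k-i}\le\sum_kc_k(1-q^k)\le g(p).
\]
This gives \eqref{eq:suff} for $p\le1/2$, where $1-g\ge1-g(1/2)>0$. Next, let $k$ be the first index with $c_k>0$. Then $1-g=q^kh(q)$, where $h$ is analytic in the unit disc and $h\ge c_k$ on $[0,1)$. Thus $q^i|g^{(i)}|\le C(1-g)$ for $p\ge1/2$. Since $g\ge g(1/2)>0$ there, \eqref{eq:suff} holds on this range too. \qed

\medskip
Two further facts will be needed. First, sums, products and quotients of tame functions are tame. This follows from \eqref{eq:harnack} and the product and chain rules, using the smaller of the H\"older exponents. Second, if $f$ is regular and $p_0\in(0,1)$, then \eqref{eq:harnack} gives $1-f(p)\ge q^K/C$ on $[p_0,1)$ for some $K$. Therefore
\begin{equation}
\label{eq:poly}
q^m\le(1-f(p))/2\quad\text{on }[p_0,1),\text{ for all sufficiently large }m.
\end{equation}

\subsection{Proof of Theorem \ref{th:regular}}

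For a fixed function, the existence of a factory of bounded cost in the next lemma is known \cite{Holtz,Taylor}. A proof is included because the bound has to be uniform in $\eta$. It combines a Voronovskaya-type correction as in \cite{Lorentz,Holtz}, the hypergeometric comparison of \cite{Nacu}, and a randomized telescoping sum as in \cite{Rhee,Koskela}.

\begin{lemma}
\label{lem:bernstein}
Let $\gamma\in(0,1]$, $M>0$ and $\eta>0$. Let $\varphi:[0,1]\to[\eta,1-\eta]$ satisfy $|\varphi''|\le M\eta$ and $|\varphi''(u)-\varphi''(v)|\le M\eta|u-v|^\gamma$. Then $\varphi$ has a factory whose cost is bounded by a constant depending only on $M$ and $\gamma$, and whose auxiliary randomness consists of at most $6$ fair bits on average.
\end{lemma}

\begin{proof}
Let $Z_n$ be the mean of the first $n$ inputs, which have parameter $u$. Put $\psi(u)=u(1-u)\varphi''(u)/2$ and $\varphi_n=\varphi-\psi/n$. Both $|\psi|$ and the $\gamma$-H\"older constant of $\psi$ are at most $M\eta$.

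Given $Z_{2n}=v$, the variable $nZ_n$ is hypergeometric, with a law that does not depend on $u$. Under this law $Z_n$ has mean $v$ and variance $v(1-v)/(2n-1)$, and $\Pr[|Z_n-v|\ge s]\le2e^{-2ns^2}$ by Hoeffding's inequality for sampling without replacement \cite{Hoeffding}. Taylor's formula then gives
\begin{align*}
\E[\varphi(Z_n)\mid Z_{2n}=v]&=\varphi(v)+\frac{\psi(v)}{2n-1}+O(M\eta\,n^{-1-\gamma/2}),\\
\E[\psi(Z_n)\mid Z_{2n}=v]&=\psi(v)+O(M\eta\,n^{-\gamma/2}),
\end{align*}
for all $n\ge1$, with absolute implied constants. Since $1/(2n-1)-1/n=-1/(2n)+O(n^{-2})$, the function
\[
\Delta_n(v)=\varphi_{2n}(v)-\E[\varphi_n(Z_n)\mid Z_{2n}=v]
\]
satisfies $|\Delta_n|\le CM\eta\,n^{-1-\gamma/2}$.

Let $n_j=2^jn_0$ and $\rho=2^{-1-\gamma/2}$. Draw $J$ with $\Pr[J=j]=(1-\rho)\rho^j$, $j\ge0$. Read $2n_J$ inputs and compute
\[
V=\varphi_{n_0}(Z_{n_0})+\frac{\Delta_{n_J}(Z_{2n_J})}{(1-\rho)\rho^J}.
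\]
Then $|V-\varphi(Z_{n_0})|\le CM\eta/n_0$, so $V\in[0,1]$ for a suitable $n_0$ depending only on $M$. Output $1$ with probability $V$. By telescoping,
\[
\E[V]=\E[\varphi_{n_0}(Z_{n_0})]+\sum_{j=0}^\infty\E[\Delta_{n_j}(Z_{2n_j})]=\lim_{j\to\infty}\E[\varphi_{n_j}(Z_{n_j})]=\varphi(u).
\]
The cost is $2n_0(1-\rho)/(1-2\rho)$, since $2\rho<1$.

Drawing $J$ and the output takes on average $1/(1-\rho)+1\le3$ Bernoulli variables with known parameters. Each of these takes $2$ fair bits on average: if the first $1$ among the fair bits is in position $j$, return the $j$-th binary digit of the parameter.
\end{proof}

Let $F$ be regular with exponent $\gamma$, and put $\sigma=F(1-F)$. There is an integer $K\ge1$ with $|DF|\le K\sigma$, and hence $|D\sigma|\le K\sigma$. Thus $\sigma$ satisfies \eqref{eq:harnack}, and integration gives
\begin{equation}
\label{eq:osc}
|F(y)-F(x)|\le\sigma(x)\bigl(e^{K|y-x|}-1\bigr).
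\end{equation}

\paragraph{1. Estimation of $x$}
Fix an integer $k>2K$. Let $A$ be the number of inputs needed to obtain $k$ ones, and let $B$ be the number of further inputs needed to obtain $k$ zeros. This costs $k/p+k/q=k/(pq)$. Put $\xi=\log(B/A)$, so that $e^{\xi-x}=(qB/k)/(pA/k)$. For a positive integer $r$, the negative binomial law satisfies
\begin{equation}
\label{eq:moments}
\E\prod_{i=0}^{r-1}(A+i)=p^{-r}\prod_{i=0}^{r-1}(k+i),\qquad
\E\prod_{i=1}^{r}\frac1{A-i}=p^r\prod_{i=1}^r\frac1{k-i},
\end{equation}
the second identity for $r<k$. For $r<k$ it follows that $\E[(pA/k)^{\pm r}]\le(1-r/k)^{-r}$, and the same holds for $qB/k$. Taking $r=2K$ and using independence,
\[
\E\bigl[(e^{K|\xi-x|}-1)^2\bigr]\le\E\bigl[e^{2K(\xi-x)}+e^{-2K(\xi-x)}-2\bigr]\le2(1-2K/k)^{-4K}-2.
\]
Thus $k$ can be chosen, independently of $x$, so that
\begin{equation}
\label{eq:conc}
\E\bigl[(e^{K|\xi-x|}-1)^2\bigr]\le(e^{-K}/4)^2.
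\end{equation}
By Markov's inequality, this implies $\Pr[|\xi-x|>1/2]\le1/2$.

\paragraph{2. Correction of the bias}
Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and has compact support in $(-1,1)$. With expectations taken at the parameter $x$, define
\[
R(x)=F(x)-\E[F(\xi)],\qquad W(x)=\E[\chi(x-\xi)].
\]
By \eqref{eq:osc} and \eqref{eq:conc}, $|R|\le e^{-K}\sigma/4$ and $W\ge1/2$.

To bound the derivatives of these functions, write
\[
w_{ab}(x)=\Pr[A=a,B=b]=\binom{a-1}{k-1}\binom{b-1}{k-1}p^bq^a.
\]
The first three derivatives of $\log w_{ab}$ are $bq-ap$, $-(a+b)pq$ and $-(a+b)pq(q-p)$. Each is at most $ap+bq$ in absolute value, so
\begin{equation}
\label{eq:score}
|D^iw_{ab}|\le C(1+ap+bq)^3w_{ab},\qquad 0\le i\le3.
\end{equation}
By \eqref{eq:moments}, all moments of $pA+qB$ are bounded uniformly in $x$. The series defining $\E[F(\xi)]$ and $W$ can be differentiated term by term, because their terms and the derivatives of those terms decay geometrically in $a+b$, locally uniformly in $x$. It follows from \eqref{eq:score} that $|D^iW|\le C$ for $i\le3$.

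For $1\le i\le3$ one has $\sum_{a,b}D^iw_{ab}=0$. So \eqref{eq:osc}, \eqref{eq:conc}, \eqref{eq:score} and the Cauchy--Schwarz inequality give
\[
\bigl|D^i\E[F(\xi)]\bigr|=\Bigl|\sum_{a,b}\bigl(F(\log(b/a))-F(x)\bigr)D^iw_{ab}(x)\Bigr|\le C\sigma(x).
\]
On $[x-1,x+1]$, the quantities $|DF|$, $|D^2F|$ and the H\"older constant of $D^2F$ are at most $C\min\{F(x),1-F(x)\}\le C\sigma(x)$. Hence $\|R\|_x\le C\sigma(x)$, and therefore $\|R/W\|_x\le C\sigma(x)$.

For $y\in\mathbb R$ define
\[
F_y(x)=F(y)+\chi(x-y)\frac{R(x)}{W(x)}.
\]
By the definitions of $R$ and $W$,
\begin{equation}
\label{eq:unbiased}
\E[F_\xi(x)]=F(x).
\end{equation}
The function $F_y-F(y)$ has compact support in $(y-1,y+1)$, and $\|F_y-F(y)\|_y\le C\sigma(y)$. On that interval, $|F_y(x)-F(y)|\le e^{-K}\sigma(x)/2\le\sigma(y)/2$. Since $\min\{F,1-F\}\ge\sigma$, the values of $F_y$ lie in $[\eta,1-\eta]$ with $\eta=\sigma(y)/2$.

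\paragraph{3. Simulation of $F_y$}
Suppose $y\le0$. Let $\ell=\lceil e^{-y}\rceil$ and $u=q^\ell$. A Bernoulli variable with parameter $u$ is obtained by reading at most $\ell$ inputs, stopping at the first $1$. This costs at most $1/p$.

Put $s=-\log u=\ell\log(1+e^x)$. For $|x-y|\le1$ one has $\ell e^x\in[1/e,2e]$ and $e^x\le e$, so $s\in[1/6,6]$. Moreover,
\[
x=\log s-\log\ell+\log\frac{e^{s/\ell}-1}{s/\ell}.
\]
Thus the first three derivatives of $x$ with respect to $s$, and hence with respect to $u$, are bounded on this range by absolute constants. Outside this range $F_y$ is constant. By the chain rule, $\varphi(u)=F_y(x(u))$ extends to $[0,1]$ and satisfies the hypotheses of Lemma \ref{lem:bernstein}, with $\eta=\sigma(y)/2$ and with $M$ independent of $y$. For $y>0$, the same argument applies with zeros and ones interchanged.

Each fair bit required by the lemma is obtained from $\secx$ by von Neumann's procedure, at cost $1/(pq)$. So $F_y$ has a non-randomized factory with cost at most $C/(pq)$, uniformly in $y$ and $p$.

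The factory for $F$ computes $\xi$ and then simulates $F_\xi$. It is correct by \eqref{eq:unbiased}, and it costs at most $(k+C)/(pq)$. \qed

\subsection{Proof of Theorem \ref{th:order}}
\label{sec:prooforder}

Let $\M^+$ be the class of functions $G(p)=p\sum_nt_nq^n$ with $t_0\ge t_1\ge\cdots\ge0$; these are the positive multiples of members of $\M$. Such a $G$ is non-decreasing and $G(p)/p$ is non-increasing, so $G^*=G$. If $G\ne0$, it is tame by Proposition \ref{prop:regular} (or trivially, if it is constant).

The lower bound follows from \eqref{eq:sandwich}, because $f\le\bar g$ implies $f^*\le\bar g^*=\bar g$. The upper bound needs two lemmas.

\begin{lemma}
\label{lem:majorant}
Let $h:(0,1)\to[0,\infty)$ be bounded, with $h(0+)=0$. There is $\omega\in\M^+$, with coefficients tending to $0$, such that $h^*/2\le\omega\le2h^*$.
\end{lemma}

\begin{proof}
For $t\ge0$ let $\Phi(t)=\sup_sh(s)\min\{t,1/s\}$, so that $h^*(p)=p\Phi(1/p)$. Let $\Psi$ be the least concave majorant of $\Phi$ on $[0,\infty)$. Since $\Phi(t')\le(1+t'/t)\Phi(t)$ for $t>0$, one has $\Phi\le\Psi\le2\Phi$ on $(0,\infty)$. Also $\Psi(t)\le t\sup h$, so $\Psi(0)=0$. Being concave and non-negative, $\Psi$ is non-decreasing.

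The numbers $t_n=\Psi(n+1)-\Psi(n)$ are non-negative and non-increasing, and $t_n\le\Psi(n)/n\le2h^*(1/n)\to0$. Define
\begin{equation}
\label{eq:omega}
\omega(p)=p\sum_{n=0}^\infty t_nq^n=p\E[\Psi(T)].
\end{equation}
Jensen's inequality gives $\omega(p)\le p\Psi(1/p)\le2h^*(p)$. In the other direction, $\Psi(T)\ge\Psi(1/p)\min\{1,pT\}$. Since $\Pr[pT>s]=q^{\lfloor s/p\rfloor}\ge1-s$, one has $\E[\min\{1,pT\}]\ge1/2$, and so $\omega\ge h^*/2$.
\end{proof}

\begin{lemma}
\label{lem:inflate}
Let $f$ be regular and let $G\in\M^+$ with $G(0+)<1$. Suppose that $G-f$ is tame on some interval $(0,p_0]$. Then there is $g\in\M$, with first coefficient equal to $1$, such that $g=G+O(p)$ and $f/g$ is regular.
\end{lemma}

\begin{proof}
Let $t_n$ be the coefficients of $G$, and let $G_m$ be obtained by replacing the first $m$ of them by $1$. Thus
\[
G_m=G+pP_m,\qquad P_m(p)=\sum_{n<m}(1-t_n)q^n.
\]
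Since $\lim t_n<1$, there is $m_0\ge1$ with $t_{m_0}\le1$ and $P_{m_0}(0)>0$. Reduce $p_0$ so that $P_{m_0}$ is bounded away from $0$ on $(0,p_0]$. For $m\ge m_0$ one has $G_m\in\M$ and $P_m\ge P_{m_0}$. Fix $m\ge m_0$ satisfying \eqref{eq:poly}, and let $g=G_m$.

On $(0,p_0]$, $g-f=(G-f)+pP_m$ is a sum of two tame functions. On $[p_0,1)$ one has $1-g\le q^m\le(1-f)/2$, so $g-f\ge(1-f)/2$. There, by Proposition \ref{prop:regular},
\[
\|g-f\|_x\le\|1-f\|_x+\|1-g\|_x\le C(1-f)\le C(g-f).
\]
Hence $g-f$ is tame on $(0,1)$. So are the quotients $f/g$ and $1-f/g=(g-f)/g$.
\end{proof}

Apply Lemma \ref{lem:majorant} to $h=f$ and put $G=4\omega$. Then $G\ge2f$, so $G-f\ge G/2$ and $\|G-f\|_x\le C(G+f)\le C(G-f)$. Lemma \ref{lem:inflate} gives $g\in\M$ with first coefficient $1$ such that $f/g$ is regular. Since $f^*(p)\ge f(1/2)\,p$, one has $g\le8f^*+Cp\le Cf^*$ on $(0,1)$. Use Algorithm \ref{alg:product}, with the factory of Theorem \ref{th:regular} for $f/g$. By \eqref{eq:product} its cost is at most $g/p+Cg/(pq)\le Cf^*/(pq)$. \qed

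\subsection{Proof of Theorem \ref{th:sharp}}

The idea is to choose $g$ in Algorithm \ref{alg:product} so that $f/g\to1$. Then $1-f/g$ vanishes at $0$, and Theorem \ref{th:order} makes the second step negligible.

\begin{lemma}
\label{lem:sharp}
Let $f$ be regular. Suppose that $f\sim\hat g$, where $\hat g\in\M$, $\hat g(0+)<1$ and $\hat g(p)/p\to\infty$. Then $f$ has a factory with
\[
p\E[N]=\hat g(p)-\hat g(0+)+o(\hat g(p)).
\]
\end{lemma}

\begin{proof}
Let $f$ be regular with exponent $\gamma$. Consider the functions $s\mapsto(f-\hat g)(x+s)/\hat g(x)$ on $[-1,1]$, indexed by $x\in\mathbb R$. They are bounded in $C^{2,\gamma}$, because $f$ and $\hat g$ are tame and $f/\hat g$ is bounded. They tend to $0$ uniformly as $x\to-\infty$. The embedding $C^{2,\gamma}\subset C^{2,\gamma/2}$ is compact, so they also tend to $0$ in $C^{2,\gamma/2}$. With norms now taken for the exponent $\gamma/2$, this says that
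\[
\varepsilon(p)=\|f-\hat g\|_x/\hat g(p)
\]
is bounded and tends to $0$ as $p\to0$.

Put $h=\sqrt\varepsilon\,\hat g+p$, so that $h=o(\hat g)$. For any $\delta\in(0,1)$, splitting the supremum that defines $h^*$ at $s=\delta$ and using $\hat g^*=\hat g$ gives
\[
h^*(p)\le\hat g(p)\sup_{s\le\delta}\frac{h(s)}{\hat g(s)}+\frac p\delta\sup h.
\]
Hence $h^*=o(\hat g)$. The function $\omega$ given by Lemma \ref{lem:majorant} thus satisfies $\omega=o(\hat g)$ and
\[
\|f-\hat g\|_x=\varepsilon\hat g\le2\sqrt\varepsilon\,\omega=o(\omega).
\]
With $G=\hat g+\omega$, it follows that $G-f=\omega-(f-\hat g)$ is tame near $0$. Lemma \ref{lem:inflate} gives $g\in\M$ with $g\sim\hat g\sim f$ and $f/g$ regular.

The function $1-f/g$ is regular and vanishes at $0$. By Theorem \ref{th:order} it has a factory with cost $o(1/p)$, and complementing the output gives one for $f/g$. The lemma follows from \eqref{eq:product}.
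\end{proof}

If $f\sim g$ with $g\in\M$, Lemma \ref{lem:sharp} gives \eqref{eq:sharp}. Conversely, \eqref{eq:sharp} and \eqref{eq:sandwich} imply $f\sim\bar g\in\M$.

Now let $f$ be regularly varying with index $a$, as in the statement. First, $f^*\sim f$. For $0<a<1$ this follows from the standard relations $\sup_{s\le p}f(s)\sim f(p)$ and $\sup_{s\ge p}f(s)/s\sim f(p)/p$ \cite[theorem 1.5.3]{Bingham}. If $f$ is concave near $0$, then on some interval $(0,\delta]$ it is non-decreasing and $f(s)/s$ is non-increasing. So $f(p)\le f^*(p)\le\max\{f(p),p/\delta\}=f(p)$ for small $p$.

Let $\Phi$, $\Psi$ and $\omega$ be as in Lemma \ref{lem:majorant} for $h=f$, and put $b=1-a\in[0,1]$. As $t\to\infty$, $\Phi(yt)/\Phi(t)\to y^b$, and by monotonicity the convergence is locally uniform in $y>0$. Fix $K>1$. Since $y^b\le1-b+by$, for large $t$
\[
\Phi(yt)/\Phi(t)\le1-b+by+K^{-2}\qquad\text{for }y\in[1/K,K].
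\]
For $y<1/K$ use $\Phi(yt)\le\Phi(t/K)$, and for $y>K$ use $\Phi(yt)\le(y/K)\Phi(Kt)$. This gives
\[
\Phi(yt)/\Phi(t)\le1-b+by+2(1+y)/K\qquad\text{for all }y\ge0.
\]
The right-hand side is affine in $y$, so $\Psi(t)\le(1+4/K)\Phi(t)$. Thus $\Psi(t)/\Phi(t)\to1$ as $t\to\infty$.

As $p\to0$, $pT$ converges in law to a standard exponential variable. The ratios $\Psi(T)/\Psi(1/p)$ are at most $1+pT$, so they are uniformly integrable, and their mean tends to $\Gamma(1+b)$. By \eqref{eq:omega}, $\omega/\Gamma(1+b)\sim f$. Only finitely many coefficients of $\omega/\Gamma(1+b)$ exceed $1$. Replacing them by $1$ changes the function by $O(p)=o(f)$, and yields $g\in\M$ with $g\sim f$. \qed

\subsection{Proof of Theorem \ref{th:bounded}}
\label{sec:proofbounded}

If the integer $m_0$ exceeds $\lim f(p)/p$, then $f\le g_{m_0}$ on some interval $(0,p_0]$. By \eqref{eq:poly}, $f\le g_m=1-q^m$ on all of $(0,1)$ for large $m$. Since $g_\nu$ is continuous and increasing in $\nu$, the minimum $\mu=\mu(f)$ exists.

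For any factory, let $L$ and $\bar g$ be as in Section \ref{sec:prooflower}. By \eqref{eq:sandwich},
\[
\liminf_{p\to0}\E[N]\ge\lim_{p\to0}\bar g(p)/p=\E[L].
\]
By \eqref{eq:gnu}, $g_\nu(p)$ is concave in $\nu$. If $\E[L]<\infty$, Jensen's inequality gives $f\le\bar g=\E[g_L]\le g_{\E[L]}$. Hence $\E[L]\ge\mu$, which is the lower bound.

Let $\nu>\mu$ and $\kappa=\min\{\nu,\lfloor\mu\rfloor+1\}-\mu\in(0,1]$. By \eqref{eq:gnu}, $g_\nu-g_\mu\ge\kappa pq^{\lfloor\mu\rfloor}\ge\kappa p(1-g_\mu)$. Adding $g_\mu-f\ge\kappa p(g_\mu-f)$ gives
\[
g_\nu-f\ge\kappa p(1-f).
\]
On the other hand, the regularity of $f$ and $g_\nu$ gives
\[
\|g_\nu-f\|_x\le C\min\{g_\nu+f,\ (1-f)+(1-g_\nu)\}\le C\min\{p,1-f\}\le Cp(1-f).
\]
The last step uses $\max\{p,1-f\}\ge1/(1+\mu)$, which holds because $f\le\mu p$. So $g_\nu-f$ is tame, and $F=f/g_\nu$ is regular.

The limit $\lambda=F(0+)$ exists and is at most $\mu/\nu<1$. It follows that $F$ has a factory with cost $o(1/p)$: by Theorem \ref{th:order} if $\lambda=0$, and by Lemma \ref{lem:sharp} with the constant $\hat g=\lambda$ otherwise. By \eqref{eq:product}, Algorithm \ref{alg:product} with $g=g_\nu$ has cost $(1+o(1))g_\nu(p)/p\to\nu$. \qed

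\subsection{Proof of Theorem \ref{th:nonrand}}

In step 3 the value $j$ has probability $2^{-j}$, so the output has parameter $r_n$. Since $r_0=1$,
\[
\Pr[Y=1]=p\sum_{n=1}^\infty b_nq^n+p^2\sum_{n=0}^\infty r_nq^n=p\Bigl(r_0+\sum_{n=1}^\infty(b_n+r_n-r_{n-1})q^n\Bigr).
\]
This equals $f(p)$, because $r_0=t_0$ and $b_n+r_n-r_{n-1}=s_n-s_{n-1}=t_n$.

The three steps are reached with probabilities $1$, $p$ and $pq$. They use on average $1/p$, $1/p$ and $2/(pq)$ inputs, respectively. Hence $\E[N]=1/p+1+2$. The length of each step is a geometric variable or twice one, so the algorithm is fast. \qed

\subsection{Proof of Theorem \ref{th:nonrandopt}}

(i) For a non-randomized factory, the variable $L$ of Section \ref{sec:prooflower} is a constant. If it were finite, \eqref{eq:sandwich} would give $f(p)\le1-q^L\le Lp$, contrary to the hypothesis. So $L=\infty$, $N\ge T$ and $\E[N]\ge1/p$.

(ii) The function $g$ of Section \ref{sec:prooforder} has first coefficient $1$. So Algorithm \ref{alg:nonrand} can replace Algorithm \ref{alg:series} in the first step of Algorithm \ref{alg:product}. The second step is non-randomized by Theorem \ref{th:regular}. The cost is at most $1/p+3+Cg/(pq)\le1/p+Cf^*/(pq)$.

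(iii) Take $t_n=1/((n+1)\log(n+e))$. Then $t_0=1$, $nt_n\to0$ and $\sum_nt_n=\infty$, so $f(p)/p\to\infty$. Given a non-randomized factory, let $a_n$ be the number of words with one $1$ and $n$ zeros at whose last symbol it stops with output $1$. Put $Q(p)=\sum_na_nq^n$, so that $\Pr[Y=1,H=1]=pQ(p)$. By (i), $H\ge1$ almost surely. Hence $d(p)=f(p)/p-Q(p)$ satisfies
\[
0\le d(p)=\frac{\Pr[Y=1,H\ge2]}p\le\frac{\E[H]-1}p=\E[N]-\frac1p.
\]
If only finitely many $a_n$ are non-zero, then $d(p)\to\infty$. Otherwise let $n\to\infty$ through indices with $a_n\ge1$, and take $q=2^{-1/n}$ and $p'=1-q^2$. Then $Q(p)-Q(p')\ge q^n-q^{2n}=1/4$. On the other hand,
\[
\frac{f(p)}p-\frac{f(p')}{p'}=\sum_{k=1}^\infty t_k(q^k-q^{2k})\to0,
\]
because $kt_k\to0$ and $\sum_k(q^k-q^{2k})/k=\log(1+q)\le\log2$. Therefore $d(p')\ge d(p)+1/4-o(1)\ge1/4-o(1)$. \qed

\subsection{Proof of Corollary \ref{cor:both}}

Complementing the output if necessary, assume $f(0+)=0$. Let $g$ be as in Section \ref{sec:prooforder} and let $F=f/g$. Since $g\to1$ as $p\to1$, the functions $f$ and $F$ have the same limit $\theta\in\{0,1\}$ there.

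The functions $\tilde f(q)=|f(1-q)-\theta|$ and $\tilde F(q)=|F(1-q)-\theta|$ are regular and vanish at $q=0$. For $q\le1/2$ one has $\tilde F\le\tilde f/g(1/2)$. Therefore $\tilde F^*(q)\le C\tilde f^*(q)+2q\le C\tilde f^*(q)$ for all $q$. By Theorem \ref{th:order} applied to the complemented inputs, $F$ has a factory with cost at most $C\tilde f^*(q)/(pq)$. Using it in Algorithm \ref{alg:product} gives
\[
\E[N]\le C\,\frac{f^*(p)}p\Bigl(1+\frac{\tilde f^*(q)}q\Bigr).
\]
This is at most $Cf^*(p)/p$ for $p\le1/2$, and at most $C\tilde f^*(q)/q$ for $p\ge1/2$. By Theorem \ref{th:order}, both $f^*(p)/p$ and $\tilde f^*(q)/q$ are lower bounds on the cost of every factory for $f$. \qed

\subsection{Proof of Corollary \ref{cor:linear}}

As $\nu$ goes from $0$ to $\infty$, $g_\nu(p_1)$ increases continuously and strictly from $0$ to $1$. So $\mu$ is well defined, and \eqref{eq:gnu} gives the formula for $\lfloor\mu\rfloor$. Also $g_\nu(p_1)\le\nu p_1$, strictly if $\nu>1$, which gives $\mu>c$.

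The lower-bound argument of Section \ref{sec:proofbounded} applies on $S=(0,p_1]$. It shows that every factory has $\liminf\E[N]\ge\E[L]$, and that $g_{\E[L]}(p_1)\ge cp_1$ if $\E[L]$ is finite. Hence $\liminf\E[N]\ge\mu$.

Let $\nu>\mu$. Then $g_\nu(p_1)>cp_1$. Since $g_\nu(p)/p$ is continuous and non-increasing, $g_\nu(p)>cp$ on $(0,p_2]$ for some $p_2\in(p_1,1)$. Take a smooth $\chi:(0,1)\to[0,1]$ equal to $1$ on $(0,p_1]$ and to $0$ on $[p_2,1)$, and put
\[
f_\nu(p)=\chi(p)\,cp+(1-\chi(p))\,g_\nu(p)/2.
\]
This function extends $f$, satisfies \eqref{eq:suff}, and has $\mu(f_\nu)\le\nu$. By Theorem \ref{th:bounded}, any limiting cost greater than $\nu$ is attainable. Letting $\nu$ decrease to $\mu$ completes the proof. \qed

\end{document}
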